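\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ra}{\mathbf a}
\newcommand{\ry}{\mathbf y}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sign}{sign}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Dimension reduction for stars and trees in subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\ge 1/\e^2$, every linear subspace of $L_1$ that contains the $n$-point star with distortion $1+\e$ has dimension
$$\Omega\left(\frac{\log n}{\e^2\log(1/\e)}\right).$$
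Lee and Moharrami proved this for the spaces $\ell_1^d$. In $\ell_1^d$ we also dispense with the center of the star. This costs one more factor of $\log(1/\e)$, and for $n\approx 1/\e^2$ almost all of that loss is necessary. Finally, every $n$-point tree metric embeds into $\ell_1^d$ with distortion $1+\e$ and $d=O(\e^{-2}\log n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V_n,\rho_n)$ be the \emph{$n$-point star}. It has a center and $n-1$ leaves, and each leaf is at distance $1$ from the center and at distance $2$ from the other leaves. Lee and Moharrami \cite{LM} showed that, for $n\ge1/\e^2$, embedding this space into $\ell_1^d$ with distortion $1+\e$ forces $d\ge\Omega(\log n/(\e^2\log(1/\e)))$. Their proof counts supports, so it bounds the number of coordinates. Our main theorem gives the same bound for the linear dimension of the image, however many coordinates it occupies.

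\begin{theorem}\label{thm:main}
There is a universal $c>0$ with the following property. Let $\e\in(0,\frac1{16})$ and $n\ge1/\e^2$, and let $X$ be any linear subspace of an $L_1$ space. If $f:V_n\to X$ satisfies
$(1-\e)\rho_n(x,y)\le\|f(x)-f(y)\|_1\le\rho_n(x,y)$ for all $x,y\in V_n$, then
$$\dim X\ge\frac{c\log n}{\e^2\log(1/\e)}\,.$$
\end{theorem}

The case $X=\ell_1^d$ is the main theorem of \cite{LM}. Their reduction from complete $k$-ary trees to stars only forms linear combinations of image points, so their lower bound for those trees extends to subspaces as well. Some assumption on the norm is needed, since the star is isometric to a subset of $\ell_\infty^{\lceil\log_2n\rceil}$.

Here a \emph{$D$-embedding}, or a map of distortion at most $D$, is one that after rescaling multiplies every distance by a factor in $[1/D,1]$. Logarithms are natural unless a base is shown. We write $A\lesssim B$ when $A\le CB$ for a universal constant $C$.

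\medskip

In Euclidean space, subspaces and coordinate spaces are the same thing. The Johnson--Lindenstrauss lemma \cite{JL} gives dimension $O(\e^{-2}\log n)$, Alon \cite{Alon} showed that the simplex needs this much up to a factor of $\log(1/\e)$, and other point sets remove that factor \cite{LN,AK}. In a general normed space, dimension reduction asks for an arbitrary subspace of small dimension; see \cite{Naor}. Talagrand \cite{Tal} proved that a $d$-dimensional subspace of $L_1$ admits a $(1+\e)$-embedding into $\ell_1^N$ with $N\lesssim\e^{-2}d\log d$. Polynomial lower bounds, such as those of Brinkman and Charikar \cite{BC} and Regev \cite{Regev}, therefore pass to subspaces. For the star, this conversion uses up the whole factor $\e^{-2}$, and the result is weaker than the volume bound $\dim X\gtrsim\log n$.

\medskip

The center of the star is essential to the argument of \cite{LM}. For the equilateral set $U_n=\{e_1,\dots,e_n\}\subseteq\ell_1^n$, the bound obtained there is only $d\gtrsim\log n/(\e\log(1/\e))$, for large $n$. In Section~\ref{sec:equi} we obtain the correct power of $\e$.

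\begin{theorem}\label{thm:equi}
Let $\e\in(0,\frac1{16})$ and $n\ge1/\e^2$. If $U_n$ has a $(1+\e)$-embedding into $\ell_1^d$, then
$$d\gtrsim\frac{\log n}{\e^2\log^2(1/\e)}\,.$$
\end{theorem}

Taking $\e=n^{-1/2}$ recovers the bound $d\gtrsim n/\log n$ of Alon and Pudl\'ak \cite{AP} for exactly equilateral sets, which is still the best known (see \cite{GXZ}). One might expect the square on the logarithm to be an artifact of the proof. It is not.

\begin{theorem}\label{thm:upper}
Let $\e\in(0,\frac1{16})$. The set $U_n$ has a $(1+\e)$-embedding into $\ell_1^d$ with
$$\textup{(a)}\ \ d\lesssim\frac{\log n}{\e^2\log(1/\e)}\ \text{ for all }n\ge2,\qquad
\textup{(b)}\ \ d\lesssim\frac{\log\log(1/\e)}{\e^2\log(1/\e)}\ \text{ for }n=\lceil\e^{-2}\rceil.$$
\end{theorem}

Part (a) beats random binary codes by a factor of $\log(1/\e)$. Part (b) matches Theorem~\ref{thm:equi} up to a factor of $\log\log(1/\e)$. It also shows that the main theorem of \cite{LM} becomes false if the center is deleted: for $n=\lceil\e^{-2}\rceil$ the star needs $\Omega(n)$ dimensions, while its leaves need only $o(n)$.

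\medskip

One can also ask whether another tree gives a much larger lower bound than the star. Charikar and Sahai \cite{CS} embedded every $n$-point tree metric with dimension $O(\e^{-2}\log^2n)$. Lee, de Mesmay and Moharrami \cite{LMM} achieved $O(\e^{-4}\log(1/\e)\log n)$ in general, and $O(\e^{-2}\log n)$ for complete $k$-ary trees. In Section~\ref{sec:trees} we prove the latter bound for all trees.

\begin{theorem}\label{thm:trees}
For $\e\in(0,1)$ and $n\ge2$, every weighted tree on $n$ vertices has a $(1+\e)$-embedding into $\ell_1^d$ with $d\lesssim\e^{-2}\log n$.
\end{theorem}

Thus, for stars and general trees (in $\ell_1^d$ or in subspaces of $L_1$) and for equilateral sets in $\ell_1^d$, the dimension is determined up to a factor of $O(\log(1/\e))$. We do not close this gap. It cannot be closed by raising the lower bound in the whole range: for $n\le\e^{-k}$, Reed--Solomon codes embed the star with $d\lesssim k^2/\e^2$ \cite{KS}, so Theorem~\ref{thm:main} is sharp when $n$ is polynomial in $1/\e$. For larger $n$, a $q$-ary code of length $N$ and relative distance $1-2/q$ embeds a star into $\ell_1^{qN}$ with $\e=2/q$. Removing the logarithm would therefore show that the Gilbert--Varshamov rate at this distance is optimal up to a constant factor. To our knowledge this is open, as is the analogous gap left by \cite{MRRW} for binary codes.

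\section{Proof of Theorem~\ref{thm:main}}

Let $\Omega$ be a finite set and let $f_1,\dots,f_n$ be unit vectors in $\ell_1(\Omega)$. As in \cite{LM}, we split them into positive and negative parts. This gives probability measures $\mu_a(\omega,\sigma)=\max\{\sigma f_a(\omega),0\}$ on $S=\Omega\times\{\pm1\}$. Put
$$K(a,b)=\sum_{y\in S}\min\{\mu_a(y),\mu_b(y)\}=1-\tfrac12\|f_a-f_b\|_1\,.$$
We call the family \emph{$\e$-disjoint} if $K(a,b)\le\e$ whenever $a\ne b$. Its \emph{rank} is the dimension of its span. We always discard points of $\Omega$ at which every $f_a$ vanishes. Small and large families need different arguments.

\begin{lemma}\label{lem:small}
For $\e\in(0,1)$, an $\e$-disjoint family with at least $1/\e^2$ members has rank $d\gtrsim1/\e^2$.
\end{lemma}

\begin{lemma}\label{lem:large}
Let $\e\le1/128$. If an $\e$-disjoint family of rank $d$ has $n\ge(d/\e)^4$ members, then $\log n\le2^{14}\e^2d\log(1/\e)$.
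\end{lemma}

We first deduce the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Translate the image of the center to $0$ and normalize the images of the $N=n-1$ leaves. Each moves by at most $\e$, so we obtain unit vectors $f_a\in X$ at mutual distance at least $2-4\e$. Partition the measure space according to the signs of all the functions $f_a$ and $f_a-f_b$. Integration over the parts is a linear map into some finite $\ell_1(\Omega)$, and it preserves the norms of these functions. We thus get a $\delta$-disjoint family, where $\delta=2\e$, of size $N\ge\delta^{-2}$ and rank $d\le\dim X$.

If $\delta>1/128$, the volume bound $N\le3^d$ suffices. Suppose that $\delta\le1/128$. If $N\ge(d/\delta)^4$, apply Lemma~\ref{lem:large}. Otherwise, Lemma~\ref{lem:small} gives $\delta^2d\gtrsim1$, and hence
\[\log N\le4\log(\delta^2d)+12\log(1/\delta)\lesssim\delta^2d\log(1/\delta)\,.\qedhere\]
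\end{proof}

In both lemmas the rank enters through the inequality
\begin{equation}\label{eq:trace}
(\tr B)^2\le\rank(B)\,\|B\|_F^2\,,
\end{equation}
which holds for every real square matrix and also underlies \cite{Alon,AP}. The obstacle to using it directly is that $K(a,b)$ gives no control on $f_a$ where $|f_a|$ is much larger than $|f_b|$. For small families we handle this by a rescaling in the spirit of Forster \cite{Forster}.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Keep $n=\lceil\e^{-2}\rceil$ of the vectors, and put $\tau=\sqrt\e/22$. For $\lambda\in(0,1]^n$ define
$$s(\omega)=\Big(\sum_a\lambda_a^2f_a(\omega)^2\Big)^{1/2},\qquad W_{ab}=\sum_\omega\frac{\lambda_a\lambda_bf_a(\omega)f_b(\omega)}{s(\omega)}\,.$$
Then $\rank W\le d$, and $\Lambda:=\sum_\omega s(\omega)=\tr W$. Choose $\lambda$ to minimize $\Lambda-\tau\sum_a\log\lambda_a$. Since $\lambda_a\,\partial\Lambda/\partial\lambda_a=W_{aa}$, we have $W_{aa}\le\tau$ for all $a$, with equality when $\lambda_a<1$.

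Let $A=\{a:\lambda_a=1\}$ and $k=\lceil6/\e\rceil$. For $y=(\omega,\sigma)$, separate the $k$ largest of the numbers $\mu_a(y)$, $a\in A$, from the rest. This gives
$$\sum_{a\in A}\mu_a(y)\le\sqrt k\,s(\omega)+\frac1k\sum_{a,b\in A}\min\{\mu_a(y),\mu_b(y)\}\,.$$
Summing over $y$ yields $|A|\le2\sqrt k\Lambda+|A|(1+\e n)/k\le2\sqrt k\Lambda+|A|/2$. As $\Lambda\le\tau n$ and $k\le7/\e$, it follows that $|A|\le n/2$. Therefore $\tr W\ge\tau n/2$.

Now let $\nu_a=\lambda_a\mu_a$ and $W'_{ab}=\sum_{y=(\omega,\sigma)}\nu_a(y)\nu_b(y)/s(\omega)$. The matrices $W$ and $W'$ have the same diagonal. The inequality $(x-x')^2\le2x^2+2x'^2$ gives $0\preceq W\preceq2W'$, so $\|W\|_F\le2\|W'\|_F$. For $a\ne b$, write $\nu_a\nu_b=\min(\nu_a,\nu_b)\max(\nu_a,\nu_b)$ and apply Cauchy--Schwarz:
$$(W'_{ab})^2\le K(a,b)\sum_y\frac{\min(\nu_a,\nu_b)\max(\nu_a,\nu_b)^2}{s^2}\le\e\sum_y\frac{\nu_a\nu_b^2+\nu_b\nu_a^2}{s^2}\,.$$
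Since $\sum_b\nu_b^2\le s^2$, the sum over $a\ne b$ is at most $2\e n$. By \eqref{eq:trace},
\[d\ge\frac{(\tau n/2)^2}{4(\tau^2n+2\e n)}\gtrsim n\,.\qedhere\]
\end{proof}

For large families we use entropy, as Regev \cite{Regev} did for other subsets of $L_1$. Weighing the entropy lost by conditioning against a gain in correlation is an idea familiar from correlation rounding \cite{RT}.

For a probability vector $\pi$ on $[n]$, let $\Psi(\pi)=\sum_{a,b}\pi_a\pi_bK(a,b)$. Draw $\ra$ from $\pi$, then draw $\ry$ from $\mu_\ra$, and let $\pi^\ry$ be the conditional law of $\ra$ given $\ry$. The next lemma says that in low rank, one sample raises $\Psi$ substantially and reveals little information.

\begin{lemma}\label{lem:sample}
Suppose the family has rank $d$ and $\Psi(\pi)\le1/64$. Put $\Delta=\E\Psi(\pi^\ry)-\Psi(\pi)$ and $R=16d\Delta$. Then
$$R\ge\frac1{32\Psi(\pi)}\qquad\text{and}\qquad I(\ra;\ry)\le\log R+3\,.$$
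\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $\beta=(\log n)/(8\e)$, and let $\pi$ maximize
$$F(\pi)=H(\pi)+\beta\sum_{a\ne b}\pi_a\pi_bK(a,b)=H(\pi)+\beta\big(\Psi(\pi)-\|\pi\|_2^2\big),$$
where $H$ is the Shannon entropy. The maximizer has full support, so the quantity $\log\pi_a-2\beta\sum_{b\ne a}\pi_bK(a,b)$ does not depend on $a$. Hence
$$\|\pi\|_\infty\le e^{2\beta\e}/n=n^{-3/4}\le(\e/d)^3.$$
In particular $\Psi(\pi)\le2\e$, and Lemma~\ref{lem:sample} gives $R\ge1/(64\e)$ and $\Delta\ge1/(2^{10}\e d)$.

Let $g_1,\dots,g_d$ be an Auerbach basis of the span, that is, a basis of unit vectors whose coordinate functionals have norm one. Then $|f_a|\le\sum_i|g_i|$ pointwise, so $\sum_y\max_a\mu_a(y)\le2d$. With $\bar\mu=\sum_a\pi_a\mu_a$, this gives
$$\E\|\pi^\ry\|_2^2=\sum_y\sum_a\frac{\pi_a^2\mu_a(y)^2}{\bar\mu(y)}\le\|\pi\|_\infty\sum_y\max_a\mu_a(y)\le\frac{2\e^3}{d^2}\le\frac\Delta2\,.$$
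By maximality $\E F(\pi^\ry)\le F(\pi)$, and therefore $\beta\Delta/2\le I(\ra;\ry)\le\log R+3$. The function $(\log R+3)/R$ decreases for $R\ge1$, so
\[\frac{\log n}{8\e}=\beta\le32d\,\frac{\log R+3}{R}\le2^{11}\e d\log(1/\e)\,.\qedhere\]
\end{proof}

It remains to analyze a single sample.

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Let $w(\omega)=\E|f_\ra(\omega)|$, so that $\sum_\omega w(\omega)=1$, and ignore points where $w$ vanishes. Put $Z_\omega=f_\ra(\omega)/w(\omega)$ and
$$M(t)=\sum_\omega w(\omega)\,\E\big[|Z_\omega|\one\{|Z_\omega|>t\}\big].$$
Thus $M(t)$ is the probability that $\ry=(\omega,\sigma)$ satisfies $\mu_\ra(\ry)>tw(\omega)$. We claim that
\begin{equation}\label{eq:tail}
M(t)^2\le R/t\qquad\text{for all }t\ge2.
\end{equation}

Define $\Phi_a\in L_2(S\times\R_+)$ by $\Phi_a(y,u)=\one\{u<\mu_a(y)\}$. Then $K(a,b)=\langle\Phi_a,\Phi_b\rangle$ and $\Psi(\pi)=\|\E\Phi_\ra\|^2$. Hence $\Delta$ is the variance of $\E[\Phi_\ra\mid\ry]$. With $\bar\mu=\E\mu_\ra$, Bayes' rule gives
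$$\Delta=\sum_{y:\,\bar\mu(y)>0}\frac{\|\Cov(\mu_\ra(y),\Phi_\ra)\|^2}{\bar\mu(y)}\ge\sum_\omega w(\omega)\,\|\Cov(Z_\omega,\Phi_\ra)\|^2.$$
In the last step we merged the two signs at each $\omega$, using $\|v\|^2/p+\|v'\|^2/p'\ge\|v-v'\|^2/(p+p')$.

Let $h_\omega$ equal $\sigma$ on $\{(\omega,\sigma)\}\times[tw(\omega)/2,\,tw(\omega))$ for $\sigma=\pm1$, and vanish elsewhere. These functions are orthogonal, $\|h_\omega\|^2=tw(\omega)$, and $\langle\Phi_\ra,h_\omega\rangle=w(\omega)\theta(Z_\omega)$, where
$$\theta(z)=\sign(z)\min\{(|z|-t/2)_+,\,t/2\}\,.$$
Bessel's inequality now shows that $\Delta\ge\|B\|_F^2/t$, where
$$B_{\omega\omega'}=\sqrt{w(\omega)w(\omega')}\,\Cov\big(Z_\omega,\theta(Z_{\omega'})\big).$$
The random variables $Z_\omega$ span a space of dimension at most $d$. So $\rank B\le d$, although $\theta$ is not linear. Since $\E|Z_\omega|=1$ and $\theta$ vanishes on $[-1,1]$,
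$$\Cov(Z_\omega,\theta(Z_\omega))\ge\E\big[(|Z_\omega|-1)|\theta(Z_\omega)|\big]\ge\frac t4\,\E\big[|Z_\omega|\one\{|Z_\omega|>t\}\big].$$
Thus $\tr B\ge tM(t)/4$, and \eqref{eq:trace} gives $\Delta\ge tM(t)^2/(16d)$. This proves \eqref{eq:tail}.

The set $\{((\omega,\sigma),u):u<tw(\omega)\}$ has measure $2t$, and the integral of $\E\Phi_\ra$ over it is at least $1-M(t)$. By Cauchy--Schwarz, $\Psi(\pi)\ge(1-M(t))^2/(2t)$. At $t=1/(8\Psi(\pi))$ this forces $M(t)\ge1/2$. Then \eqref{eq:tail} yields $R\ge1/(32\Psi(\pi))\ge2$.

Finally, $I(\ra;\ry)\le\E\log(\mu_\ra(\ry)/\nu(\ry))$ for every probability measure $\nu$ on $S$. Taking $\nu(\omega,\sigma)=w(\omega)/2$ and using \eqref{eq:tail},
\[I(\ra;\ry)\le\log2+\log R+\int_R^\infty M(t)\,\frac{dt}t\le\log R+3\,.\qedhere\]
\end{proof}

\section{Nearly equilateral sets in $\ell_1^d$}\label{sec:equi}

Throughout this section, $L=\log(1/\e)$. The lower bound uses the following variant of Alon's theorem \cite{Alon}, in which only a constant fraction of the vectors' energy has to lie in a low-dimensional space.

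\begin{lemma}\label{lem:proj}
Let $\e\le1/200$ and $n\ge1/\e^2$. Let $u_1,\dots,u_n$ be vectors of norm at most one in a Hilbert space, with $|\langle u_a,u_b\rangle|\le2\e$ for $a\ne b$. If an orthogonal projection $P$ of rank $D$ satisfies $\frac1n\sum_a\|Pu_a\|^2\ge\frac1{20}$, then $\log n\lesssim\e^2DL$.
\end{lemma}

\begin{proof}
Let $t_{ab}=\langle Pu_a,Pu_b\rangle$, $m=\lceil10^5\e^2D\rceil$, and $\Sigma=n^{-2}\sum_{a,b}t_{ab}^{2m}$. The matrix $(t_{ab}^m)$ has trace at least $20^{-m}n$ and rank at most $\binom{D+m-1}m\le(e(D+m)/m)^m$. By \eqref{eq:trace},
$$\Sigma\ge\Big(\frac m{400e(D+m)}\Big)^m>(4\e)^{2m}.$$
The matrices $(t_{ab}^{2m-1})$ and $(\langle u_a,u_b\rangle-t_{ab})$ are positive semidefinite, so their inner product is nonnegative. Together with H\"older's inequality, this gives
$$\Sigma\le\frac1{n^2}\sum_{a,b}t_{ab}^{2m-1}\langle u_a,u_b\rangle\le\frac1n+2\e\,\Sigma^{1-1/(2m)}\le\frac1n+\frac\Sigma2\,.$$
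Hence $n<2(4\e)^{-2m}$. Since $n\ge\e^{-2}$, we must have $m\ge2$. Therefore $m\lesssim\e^2D$, and $\log n\le2mL\lesssim\e^2DL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
By the volume bound we may assume $\e\le1/200$. Let $x_1,\dots,x_n\in\ell_1^d$ have mutual distances in $[1-\e,1]$. Write $\E$ for the average over $a\in[n]$, and define
$$p(i,t)=\E\,\one\{x_a(i)>t\},\qquad u_a(i,t)=\one\{x_a(i)>t\}-p(i,t)\,.$$
In $L_2([d]\times\R)$ we have $\|u_a-u_b\|^2=\|x_a-x_b\|_1$ and $\E u_a=0$. Double centering the matrix of squared distances gives
$$\big|\langle u_a,u_b\rangle-\tfrac12\one\{a=b\}\big|\le\e+\tfrac1{2n}\le2\e\,.$$
In particular $\|u_a\|\le1$ and $\int p(1-p)=\E\|u_a\|^2\ge2/5$. Let $\mathcal D$ be the set where $\e^2<p<1-\e^2$. Either $\mathcal D$ or its complement contributes at least $1/5$ to this integral.

\medskip\noindent
\textbf{Case 1: $\mathcal D$ contributes at least $1/5$.} Partition $\mathcal D$ according to the coordinate $i$, whether $p\le1/2$, and the integer $j\ge1$ for which $\min(p,1-p)\in(2^{-j-1},2^{-j}]$. There are $O(dL)$ parts. If $(i,s)$ and $(i,t)$ lie in the same part $I$, and $p_s,p_t$ are the corresponding values of $p$, then
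$$\E[u_a(i,s)u_a(i,t)]=\min(p_s,p_t)\big(1-\max(p_s,p_t)\big)\ge2^{-j-2}.$$
Since $p(1-p)\le2^{-j}$ on $I$, we get $\E\langle u_a,\one_I\rangle^2/|I|\ge\frac14\int_Ip(1-p)$. The projection $P$ onto the span of the functions $\one_I$ therefore has $\E\|Pu_a\|^2\ge1/20$. Lemma~\ref{lem:proj} gives $\log n\lesssim\e^2dL^2$.

\medskip\noindent
\textbf{Case 2: the complement contributes at least $1/5$.} In coordinate $i$, the complement is $(-\infty,\alpha_i)\cup[\beta_i,\infty)$ for some $\alpha_i\le\beta_i$. Let $Q$ denote restriction to the complement, and put
$$z_a(i)=(x_a(i)-\beta_i)_+-(\alpha_i-x_a(i))_+\,.$$
Then $\|Qu_a-Qu_b\|^2=\|z_a-z_b\|_1\le1$, and the average size of the support of $z_a$ is at most $2\e^2d$. At least $n/10$ indices have $\|Qu_a\|^2\ge1/10$. So at least $n/20$ indices have this property and also have support of size at most $s=\lfloor40\e^2d\rfloor$.

By a volume argument, these indices split into at most $\binom ds201^s$ classes, within each of which $\|z_a-z_b\|_1\le1/50$. For $a,b$ in one class $C$ we have $\langle Qu_a,Qu_b\rangle\ge9/100$. Hence
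$$\frac9{100}\le\Big\|\frac1{|C|}\sum_{a\in C}u_a\Big\|^2\le\frac1{|C|}+2\e\,,$$
and $|C|\le12$. Thus $n\le240\binom ds201^s$. This forces $s\ge1$, so $d/s\le\e^{-2}$ and $\log n\lesssim sL\lesssim\e^2dL$.
\end{proof}

Case 1 suggests that a coordinate using $L$ different scales can do the work of $L$ Euclidean coordinates. To realize this we need two known inequalities.

The first is Bernstein's inequality for permutations \cite[Chapter~4]{BDR}. If $|a_{ij}|\le T$ for $i,j\in[d]$, and $g\in S_d$ is uniformly random, then $Y=\sum_ia_{ig(i)}$ satisfies
\begin{equation}\label{eq:bern}
\pr(|Y-\E Y|\ge t)\le C\exp\Big(-\frac{ct^2}{d^{-1}\sum_{i,j}a_{ij}^2+Tt}\Big)
\end{equation}
with universal constants $C,c>0$. The second is Rudelson's inequality, in the form of \cite[Theorem~5.48]{Ver}. For $n\ge2$ i.i.d.\ random vectors in a finite-dimensional Hilbert space,
\begin{equation}\label{eq:rud}
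\E\Big\|\sum_{a=1}^nv_a\otimes v_a\Big\|\lesssim n\,\|\E\,v_1\otimes v_1\|+\log n\cdot\E\max_a\|v_a\|^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $\e$ is smaller than any given constant. It is enough to achieve distortion $1+O(\e)$, since in (b) the embedding for a smaller $\e$ has more points and can be restricted.

Let $T=\e^{-1/2}$ and $d\ge1/\e$, and define $\varphi\in\R^d$ by $\varphi_i=\min(T,d/i)$. For $a_{ij}=\min(\varphi_i,\varphi_j)$, summing according to $\max(i,j)$ gives
$$\frac1d\sum_{i,j}a_{ij}\le2d,\qquad\frac1d\sum_{i,j}a_{ij}^2\lesssim dL,\qquad\|\varphi\|_1\ge d\log(T/2)\,.$$
Let $x$ be any rearrangement of $\varphi$, and let $\xi$ be a uniformly random one. Then $\|x-\xi\|_1$ is distributed as $2\|\varphi\|_1-2\sum_ia_{ig(i)}$, so its mean $m$ satisfies $m\gtrsim dL$. Put $\delta(x,y)=\|x-y\|_1/m-1$. By \eqref{eq:bern},
\begin{equation}\label{eq:dev}
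\pr(|\delta(x,\xi)|\ge t)\le C\exp(-c't^2dL)\qquad(0<t\le\sqrt\e)
\end{equation}
for a universal $c'>0$. Let $\xi_1,\dots,\xi_n$ be independent copies of $\xi$. Part (a) follows from \eqref{eq:dev} with $t=\e$ and a union bound.

For (b), take $d=\lceil C_1\log L/(\e^2L)\rceil$ with $C_1$ a large constant. Then
$$\pr(|\delta(x,\xi)|>\e)\le L^{-20},\qquad\pr(|\delta(x,\xi)|>\e L)\le n^{-3}.$$
We will cancel the errors between $\e$ and $\e L$ using additional coordinates. Put $\psi=\delta\,\one\{\e<|\delta|\le\e L\}-\kappa$, where the constant $\kappa$ makes $\E\psi(x,\xi)=0$. By symmetry, $\kappa$ does not depend on $x$. We have $|\kappa|\le\e$, $|\psi|\le2\e L$, and $\sigma^2:=\E\psi(x,\xi)^2\le\e^2L^{-18}$. Let $M_{ab}=\psi(\xi_a,\xi_b)$ for $a\ne b$, and $M_{aa}=0$. We claim that
\begin{equation}\label{eq:op}
\E\|M\|\lesssim L^{-8}.
\end{equation}

Consider the symmetric operator on $L_2(S_d)$, with the uniform probability measure, whose kernel is $\psi(g\varphi,h\varphi)$. It commutes with left translations and has Hilbert--Schmidt norm $\sigma$. It annihilates the constants, and also the sign character because $\varphi_1=\varphi_2$. For $d\ge5$, every other irreducible representation of $S_d$ has dimension at least $d-1$. So every nonzero eigenvalue has multiplicity at least $d-1$, and the operator norm $\tau$ satisfies $\tau^2\le\sigma^2/(d-1)$. (This is the multiplicity argument used in \cite{Gowers}.)

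Let $M'=(\psi(\xi_a,\eta_b))_{a,b\le n}$, where the $\eta_b$ are further independent copies of $\xi$. For a uniformly random set $I\subseteq[n]$ we have $M=2\E_I(M_{I\times I^c}+M_{I^c\times I})$, and so $\E\|M\|\le2\E\|M'\|$. Given the $\eta_b$, the rows $v_a$ of $M'$ are i.i.d. Their second moment matrix is the Gram matrix of the functions $\psi(\cdot,\eta_b)$. By \eqref{eq:rud} applied to these functions, its expected norm is $O(n\tau^2+\sigma^2\log n)$. The Chernoff bound gives $\E\max_a\|v_a\|^2\lesssim n\sigma^2+\e^2L^2\log n$. Applying \eqref{eq:rud} to the rows, we get
$$\E\|M'\|^2\lesssim n^2\tau^2+n\sigma^2\log n+\e^2L^2\log^2n\lesssim L^{-17},$$
which proves \eqref{eq:op}.

Put $w=1/L$. Fix an outcome in which $\|M\|\le w/2$ and $|\delta(\xi_a,\xi_b)|\le\e L$ for all $a\ne b$. Then $\frac{w^2}2\mathrm{Id}+wM$ is the Gram matrix of some vectors $y_a$, and for $a\neq b$,
$$\|y_a-y_b\|_2=\sqrt{w^2-2wM_{ab}}=w-M_{ab}+O(\e^2L^3)\,.$$
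A Gaussian random matrix maps these $n$ points into $\ell_1^{d'}$ with relative error $\e L$, where $d'\lesssim\log n/(\e L)^2\lesssim1/(\e^2L)$. The absolute error is $O(\e)$. Append the image of $y_a$ to $\xi_a/m$. The resulting points of $\ell_1^{d+d'}$ have mutual distances
\[1+\delta(\xi_a,\xi_b)+w-M_{ab}+O(\e)=1+w+O(\e)\,.\qedhere\]
\end{proof}

\section{Embedding arbitrary trees}\label{sec:trees}

We now prove Theorem~\ref{thm:trees}. From \cite{LMM} we take the use of blocks of $q\times q$ coordinates, with $q\approx1/\e$, and the re-randomization of subtrees, which goes back to Schulman's tree codes \cite{Schulman}. The new ingredient is a greedy rule that decides which block each part of the tree uses.

Root the tree and regard its edges as intervals. Let $h=\lfloor\log_2n\rfloor$, and scale the metric $d_T$ so that every edge has length at least $h+1$. The \emph{rank} $r(v)$ of a vertex is $\lfloor\log_2n_v\rfloor$, where $n_v$ is the number of vertices in the subtree rooted at $v$. An edge has the rank of its lower endpoint. At most one child of $v$ has rank $r(v)$. So the edges split into \emph{branches}, the maximal descending paths of constant rank, and ranks strictly decrease from one branch to the next. By counting vertices, at most $2^{s+1}$ branches of rank $r(u)-s$ have an edge below a given vertex $u$.

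We cut the branches into \emph{pieces}, each open at the top and closed at the bottom. While descending, we keep counters $\ell_0,\dots,\ell_h$, all zero at the root. On a branch of rank $r$ we repeat the following step:
\begin{quote}
Choose $b\in\{r,\dots,h\}$ so that $(\ell_b,b)$ is lexicographically least. Cut off a piece of \emph{type} $b$, \emph{scale} $\ell_b$ and length $2^{\ell_b}$, and then increase $\ell_b$ by one.
\end{quote}
The last piece of a branch may be truncated, but $|A|$ always denotes the nominal length $2^{\mathrm{scale}(A)}$. A branch that starts at a non-root vertex $u$ inherits the counters left by the piece containing $u$.

For a proper descendant $x$ of a vertex $u$, let $\cP(u,x)$ be the sequence of pieces that meet the path $(u,x]$. No two of them have both the same type and the same scale. Let
$$S_j(u,x)=\{(P,b):\cP(u,x)\text{ has a piece of type $b$ and scale $\ge j$ on the branch }P\}.$$
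If this set is nonempty, let $A^*$ be the last piece in $\cP(u,x)$ of scale at least $j$, and let $P^*$ be its branch. Let $I$ consist of the integers $b$ with $r(P^*)\le b<r(u)$, together with the types of the pieces of $\cP(u,x)$ up to and including $A^*$. Put $k_j(u,x)=|I|$. If $S_j(u,x)$ is empty, put $k_j(u,x)=0$.

\begin{lemma}\label{lem:pieces}
The pieces have the following properties.
\begin{enumerate}
\item[(i)] Apart from at most two \emph{exceptional} pieces, those of $\cP(u,x)$ have total nominal length at most $4d_T(u,x)$. Exceptions occur only if the first edge of the path has rank $r(u)$.
\item[(ii)] We have $k_0(u,x)\le h+1$. For $j\ge1$, at least $k_j(u,x)$ pieces of $\cP(u,x)$ have scale at least $j-1$.
\item[(iii)] For fixed $u$ and $k\ge1$, at most $e^{4k}$ different sets arise as $S_j(u,x)$ with $k_j(u,x)=k$, as $j$ and $x$ vary.
\end{enumerate}
\end{lemma}

\begin{proof}
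(i) Each branch begins with a piece of length $1$, and each later piece is as long as its predecessor or twice as long. On a branch that starts at or below $u$, the path covers the first piece and all the other pieces it meets, except possibly the last. Their nominal lengths thus sum to at most three times the distance traveled. Now consider a branch passing through $u$. If it contributes at least three pieces, the path covers all but the first and the last, and we get a factor of at most four. Otherwise we call its pieces exceptional.

(ii) The first claim is clear. Let $j\ge1$. When $A^*$ is cut, $\ell_b\ge j$ for all $b\ge r(P^*)$. The counters with $b<r(u)$ are zero just before the first piece of $\cP(u,x)$ is cut. So every type in $I$ occurs in $\cP(u,x)$ no later than $A^*$, and its last such occurrence has scale at least $j-1$.

(iii) Since $r(u)-r(P^*)\le k$, there are at most $2^{k+2}$ choices for $P^*$. This choice determines the first piece of $\cP(u,x)$, and hence the counters $\ell_b^0$ just before that piece is cut. The types $b\ge r(u)$ are available on every branch below $u$, so they make their first appearances in increasing order of $(\ell_b^0,b)$. Thus $P^*$ and $k$ determine $I$.

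Every pair in $S_j(u,x)$ has its type in $I$. So there are at most $2^k$ possibilities for the pairs on $P^*$. At most $k$ branches precede $P^*$ on the path, and their pieces in $\cP(u,x)$ are determined by $u$ and $P^*$. The pairs they contribute form a set that decreases with $j$ and has at most $k^2$ elements, so there are at most $k^2+1$ possibilities for it. Finally, $2^{k+2}2^k(k^2+1)\le e^{4k}$.
\end{proof}

Fix an integer $q\ge2$. A \emph{labeling} assigns an element $c_P(b,i)\in\mathbb Z_q$ to each branch $P$ and each \emph{row} $(b,i)\in\{0,\dots,h\}\times[q]$. Suppose that $x$ and $y$ lie in the subtrees of different children of $u$. Let $m_j(x,y)$ be the number of triples $(P,P',b)$ with $(P,b)\in S_j(u,x)$ and $(P',b)\in S_j(u,y)$. Let $N_j(x,y)$ be the number of rows $(b,i)$ in which $c_P(b,i)=c_{P'}(b,i)$ for some such triple.

\begin{lemma}\label{lem:labels}
There is a labeling such that, for all such $u,x,y$ and all $j\ge0$,
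$$N_j(x,y)\le2m_j(x,y)+5k_j(u,x)+5k_j(u,y)\,.$$
\end{lemma}

\begin{proof}
Start with any labeling, and treat the vertices one at a time, children before parents. At $u$, choose independent uniform elements $\gamma_e(b,i)\in\mathbb Z_q$ for all rows and all edges $e$ from $u$ to a child. Add $\gamma_e$ to $c_P$ for every branch $P$ that contains $e$ or an edge below $e$. For a vertex $v$ treated earlier, all branches with an edge below $v$ receive the same shift or none. So the inequalities at $v$ are preserved.

Given the sets $S_j(u,x)$ and $S_j(u,y)$, the count $N_j$ is a sum of independent indicators, one for each row, and $\E N_j\le m_j$. Hence $\E e^{N_j}\le e^{2m_j}$, and
$$\pr(N_j>2m_j+5k+5k')\le e^{-5(k+k')}.$$
Empty sets need no attention. By Lemma~\ref{lem:pieces}(iii), the probability that some inequality at $u$ fails is at most $\sum_{k,k'\ge1}e^{-k-k'}<1$. We fix shifts for which none fails.
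\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Take the labeling of Lemma~\ref{lem:labels}. We use $(h+1)q^2$ coordinates, indexed by a row $(b,i)$ and a column $c\in\mathbb Z_q$. Define $F$ to be zero at the root and to move, along a piece of type $b$ on a branch $P$, with velocity
$$\frac1q\sum_{i=1}^qe_{b,i,c_P(b,i)}\,.$$
All velocities are nonnegative unit vectors of $\ell_1$. So $F$ is $1$-Lipschitz, and it is isometric on descending paths.

Let $x,y$ be vertices whose lowest common ancestor $u$ differs from both, and let $D=d_T(x,y)$. Then $\|F(x)-F(y)\|_1=D-2\Theta$, where $\Theta$ is the sum of the coordinatewise minima of $F(x)-F(u)$ and $F(y)-F(u)$. It remains to show that $\Theta\lesssim D/q$.

A row that is not counted in $N_0$ contributes nothing to $\Theta$. For any other row $(b,i)$, let $j$ be the largest index for which it is counted in $N_j$. In each column of this row, one of the two paths uses only pieces of scale at most $j$. On each path, the pieces of type $b$ and scale at most $j$ have total length less than $2^{j+1}$. So the row contributes at most $2^{j+2}/q$.

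By Lemma~\ref{lem:pieces}(i), we may assume that $\cP(u,y)$ has no exceptional pieces. Let $J$ be its largest scale, so that $2^J\le4D$. Then
\begin{equation}\label{eq:theta}
\Theta\le\frac4q\sum_{j=0}^J2^jN_j(x,y)\lesssim\frac1q\sum_{j=0}^J2^j\big(m_j(x,y)+k_j(u,x)+k_j(u,y)\big).
\end{equation}

First, $\sum_j2^jm_j\le2\sum\min(|A|,|A'|)$, where the last sum runs over pairs $A\in\cP(u,x)$, $A'\in\cP(u,y)$ of the same type. Each exceptional $A$ contributes at most $\sum|A'|\le4D$ to this sum. Charge every other pair to its longer piece. Pieces of one type on one path have distinct scales, so each piece is charged at most twice its length. By Lemma~\ref{lem:pieces}(i), $\sum_j2^jm_j\lesssim D$.

Second, let $\sum'$ denote summation over the non-exceptional pieces of both paths. Lemma~\ref{lem:pieces}(ii) gives
$$\sum_{j=0}^J2^j\big(k_j(u,x)+k_j(u,y)\big)\le2(h+1)+4{\sum}'|A|+2\cdot2^{J+1}\lesssim D\,.$$
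Substituting both bounds into \eqref{eq:theta} shows that $\Theta\lesssim D/q$. Taking $q=\lceil C/\e\rceil$ for a large constant $C$ completes the proof.
\end{proof}

\end{document}
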